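\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf e}}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Heilbronn Sums and Non-Wieferich Bases]
{Moments of Heilbronn Sums and the Smallest Non-Wieferich Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$ we determine, up to a factor $\log p$, the number of coincidences between sums of three $p$-th powers modulo $p^2$, and the sixth moment of Heilbronn sums twisted by characters. We also lower the exponent for the additive energy of the $p$-th powers from $32/13$ to $22/9$. As an application to a problem of H.~W.~Lenstra (1979), we show that $a^{p-1}\not\equiv 1 \pmod{p^2}$ for some positive integer $a\le(\log p)^{542/301+o(1)}$. Here $542/301=1.8006\ldots$ replaces the previous exponent $1.8244\ldots$.
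\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

Let $p$ be an odd prime and let $\Z_{p^2}$ be the ring of residues modulo $p^2$. The $p$-th powers of units form the \emph{Heilbronn subgroup}
\[
\cG=\{n^p:~1\le n\le p-1\}=\{x\in\Z_{p^2}^*:~x^{p-1}=1\}
\]
of order $p-1$. We study the \emph{Heilbronn sums}
\[
S(a)=\sum_{x\in\cG}\e(ax/p^2),\qquad \e(z)=\exp(2\pi i z),
\]
and their moments. By orthogonality,
\begin{equation}\label{eq:Tk}
T_k=\frac1{p^2}\sum_{a\in\Z_{p^2}}|S(a)|^{2k}
\end{equation}
is the number of solutions to
\[
x_1+\ldots+x_k=y_1+\ldots+y_k,\qquad x_i,y_i\in\cG.
\]

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le cY$ for a constant $c$, which is absolute except that it may depend on $\varepsilon$ when this parameter is present. We write $X\lesssim Y$ if $X\le Yp^{o(1)}$ as $p\to\infty$.

The sums $S(a)$ have length about the square root of the modulus, so the classical bound for Gauss sums says nothing about them. The first nontrivial estimate, $S(a)\ll p^{11/12}$ for $p\nmid a$, is due to Heath-Brown~\cite{HB}, who used Stepanov's method. Heath-Brown and Konyagin~\cite{HBK} then proved $T_2\ll p^{5/2}$, and Shkredov~\cite{Shk1} showed that the exponent $5/2$ can be lowered. The best bounds known to us are
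\begin{equation}\label{eq:known}
S(a)\ll p^{5/6}(\log p)^{1/6}\mand T_2\lesssim p^{32/13},
\end{equation}
due to Shkredov~\cite{Shk3} and to Shkredov, Solodkova and Vyugin~\cite{SSV}, respectively.

The term $a=0$ in~\eqref{eq:Tk} gives $T_k\gg p^{2k-2}$. One expects this to be the true order for every $k\ge2$, and for $k\ge 4$ this follows from~\eqref{eq:known}. For $k=3$, however,~\eqref{eq:known} only gives
\begin{equation}\label{eq:T3old}
p^4\ll T_3\lesssim p^{161/39},\qquad 161/39=4.128\ldots.
\end{equation}
Here we close this gap up to a logarithm.

For subgroups of $\F_p^*$ of order $t\le p^{1/2}$, the corresponding bound $O(t^4\log t)$ is a result of Murphy, Rudnev, Shkredov and Shteinikov~\cite{MRSS}. We use their passage from sums of three elements to collinear triples. Modulo $p^2$ it leads to a problem in a different plane: we have to count collinear triples on the graph of the truncated logarithm in $\F_p^2$. Stepanov's method controls the lines with more than about $p^{1/2}$ points of this graph. The recent Szemer\'edi--Trotter theorem of Lewko~\cite{Lew} controls exactly the remaining lines.

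\subsection{Applications}

Let $\ell_p$ be the smallest positive integer $a$ with
\[
a^{p-1}\not\equiv1\pmod{p^2},
\]
so that $\ell_p>2$ precisely when $p$ is a Wieferich prime. In connection with primality testing, Lenstra~\cite{Len} proved $\ell_p\le4(\log p)^2$. The exponent $2$ stood for thirty years, until Bourgain, Ford, Konyagin and Shparlinski~\cite{BFKS} obtained
\begin{equation}\label{eq:kappa}
\ell_p\le(\log p)^{\kappa+o(1)}
\end{equation}
with $\kappa=463/252=1.8373\ldots$. Their argument rests on a bound for $T_2$, and the improvements of this bound in~\cite{Shk1} and~\cite{SSV} lead to
\[
\kappa=\frac{7829}{4284}=1.8274\ldots\mand \kappa=\frac{5977}{3276}=1.8244\ldots,
\]
respectively. We follow the outline of~\cite{BFKS} with two changes. First, we use $T_3$ in place of $T_2$. Second, we use the assumption that $\ell_p$ is large once more, to limit the number of fractions of small height in $\cG$.

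\section{Main results}

\subsection{Moments of Heilbronn sums}

For a Dirichlet character $\chi$ modulo $p$ we put
\[
S(a,\chi)=\sum_{x\in\cG}\chi(x)\,\e(ax/p^2)=\sum_{n=1}^{p-1}\chi(n)\,\e(an^p/p^2).
\]
For $p\nmid a$, the value $|S(a,\chi)|$ depends only on the coset $a\cG$. These cosets are
\[
\cG_\alpha=(1+p\alpha)\cG,\qquad\alpha\in\F_p.
\]

\begin{thm}\label{thm:T3}
We have
\[
p^4\ll T_3\ll p^4\log p
\]
and
\[
p^5\ll\sum_{\chi \bmod p}\ \sum_{\alpha\in\F_p}|S(1+p\alpha,\chi)|^6\ll p^5\log p.
\]
\end{thm}

\begin{rem}
Thus the twisted sums have square-root cancellation in the sixth power mean, up to a logarithm. A single term of this moment already recovers the first bound in~\eqref{eq:known}. By the Cauchy inequality, Theorem~\ref{thm:T3} also shows that $\gg p^2/\log p$ residues modulo $p^2$ are sums of three $p$-th powers, where~\eqref{eq:T3old} gives $p^{73/39+o(1)}$.
\end{rem}

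We also improve the second bound in~\eqref{eq:known}.

\begin{thm}\label{thm:T2}
We have $T_2\le p^{22/9+o(1)}$.
\end{thm}

\subsection{Distribution of $p$-th powers and non-Wieferich bases}

For $a\in\Z_{p^2}^*$ and integers $K$ and $1\le H\le p^2$, let $I(a;K,H)$ be the number of integers in $[K+1,K+H]$ whose residue lies in $a\cG$.

\begin{thm}\label{thm:interval}
Fix $\varepsilon>0$. Uniformly over $a$, $K$ and $p^{541/300+\varepsilon}\le H\le p^2$, we have
\[
I(a;K,H)=\frac Hp\left(1+O(p^{-\varepsilon/3})\right).
\]
\end{thm}

This yields~\eqref{eq:kappa} with $\kappa=541/300$. The second change mentioned above gives a little more.

\begin{thm}\label{thm:lp}
We have
\[
\ell_p\le(\log p)^{542/301+o(1)}\qquad\text{as } p\to\infty.
\]
\end{thm}

As in~\cite{Len,BFKS}, this gives a sufficient condition for an integer to be squarefree.

\begin{cor}\label{cor:sqfree}
If $n$ is sufficiently large and $a^{n-1}\equiv1\pmod n$ for all primes $a\le(\log n)^{1.801}$, then $n$ is squarefree.
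\end{cor}

\begin{rem}
The exponents in Theorem~\ref{thm:T3} are best possible. The other results fall well short of what is expected. In particular, Theorem~\ref{thm:lp} does not settle the order of $\ell_p$, which is believed to be bounded.
\end{rem}

\section{Proof of Theorem~\ref{thm:T3}}

\subsection{Preliminaries}

Reduction modulo $p$ is an isomorphism $\cG\to\F_p^*$, with inverse $x\mapsto[x]=x^p \bmod p^2$. In particular, the difference of two distinct elements of $\cG$ is a unit. We also note that $-1\in\cG$ and $\cG_\alpha\cG_\beta=\cG_{\alpha+\beta}$.

Define
\[
N(\alpha,\beta)=\#\{(\xi,\eta)\in\cG_\alpha\times\cG_\beta:~\xi+\eta=1\}
\]
and the truncated logarithm
\[
f(X)=\sum_{j=1}^{p-1}\frac{X^j}{j}\in\F_p[X].
\]
Since $\binom pj\equiv(-1)^{j-1}p/j\pmod{p^2}$ for $0<j<p$, the binomial theorem gives
\[
[x]+[1-x]=1-pf(x),\qquad x\in\F_p\setminus\{0,1\}.
\]
A pair counted by $N(\alpha,\beta)$ has the form $\xi=[x](1+p\alpha)$, $\eta=[1-x](1+p\beta)$ with $x\ne0,1$. Therefore
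\begin{equation}\label{eq:N}
N(\alpha,\beta)=\#\{x\in\F_p\setminus\{0,1\}:~f(x)=\alpha x+\beta(1-x)\}.
\end{equation}
The pairs $(\alpha,\beta)$ correspond bijectively to the non-vertical lines in $\F_p^2$, and $N(\alpha,\beta)$ is the number of points of
\[
\Gamma=\{(x,f(x)):~x\in\F_p\setminus\{0,1\}\}
\]
on the corresponding line.

We use the following theorem from the preprint of Lewko~\cite{Lew}.

\begin{lem}\label{lem:ST}
Any $m$ points and $n$ lines in $\F_p^2$ determine at most
\[
3(mn)^{2/3}+m+n+2mn/p
\]
incidences.
\end{lem}

\subsection{Lines with many points}

The next lemma is due to Heath-Brown~\cite{HB}. We include a short proof.

\begin{lem}\label{lem:nonzero}
Let $P\in\F_p[X,Z]$ be nonzero, with $\deg_XP<A$ and $\deg_ZP<B$, where $AB\le p$. Then $X^p\nmid P(X,f(X))$.
\end{lem}

\begin{proof}
Write $P=\sum_{a<A}\sum_{c<B}\lambda_{a,c}(1-X)^aZ^c$ and suppose that $X^p$ divides $P(X,f(X))$. In the ring $\F_p[z]/(z^p)$ put $E(z)=\sum_{j<p}z^j/j!$ and substitute $X=1-E(-z)$. Then $X^p$, $f(X)$ and $(1-X)^a$ become $0$, $z$ and $E(-az)$, respectively. Indeed, these identities hold over the rationals modulo $z^p$, and all coefficients involved are $p$-integral. Hence
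\[
\sum_{a,c}\lambda_{a,c}z^cE(-az)=0.
\]
The coefficient of $z^j/j!$ on the left is $\sum_{a,c}\lambda_{a,c}h^{(c)}(-a)$ with $h(W)=W^j$. So this sum vanishes for every $h\in\F_p[W]$ of degree less than $p$. As $AB\le p$, the Chinese remainder theorem allows us to prescribe the $AB$ values $h^{(c)}(-a)$ arbitrarily. Thus all $\lambda_{a,c}$ vanish, a contradiction.
\end{proof}

We now run Stepanov's method as in~\cite{HB,HBK}, where horizontal lines are treated; see also~\cite{Shk1} for a version with several cosets.

\begin{lem}\label{lem:Step}
If $1\le R\le p^{1/2}/12$, then the union of any $R$ non-vertical lines contains $O\left((pR)^{2/3}\right)$ points of $\Gamma$.
\end{lem}

\begin{proof}
Set
\[
B=\left\lfloor(pR)^{1/3}\right\rfloor\mand A=\left\lfloor\frac{B^2}{5R}\right\rfloor.
\]
The condition on $R$ gives $B\ge5R$, and hence
\[
A\ge B,\qquad A\ge \frac{B^2}{10R},\qquad AB\le p.
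\]
We look for a polynomial $\Phi\in\F_p[X,Y,Z]$ of degree less than $A$ in $X$ and less than $B$ in each of $Y$ and $Z$, and we put
\[
\Psi(X)=\Phi(X,X^p,f(X)).
\]
Consider the derivation
\[
\cD=X(1-X)\frac{\partial}{\partial X}+(X-Y)\frac{\partial}{\partial Z}.
\]
Since $X(1-X)f'(X)=X-X^p$, we have
\begin{equation}\label{eq:der}
\left(X(1-X)\frac{d}{dX}\right)^j\Psi(X)=(\cD^j\Phi)(X,X^p,f(X)),\qquad j\ge0.
\end{equation}
For each of the $R$ given pairs $(\alpha,\beta)$ we require the identities
\begin{equation}\label{eq:cond}
(\cD^j\Phi)(X,X,\alpha X+\beta(1-X))=0,\qquad 0\le j<A.
\end{equation}
The operator $\cD$ raises the total degree by at most one, so each polynomial in~\eqref{eq:cond} has degree less than $2A+2B\le4A$. We thus impose at most $4A^2R<AB^2$ homogeneous linear conditions on the $AB^2$ coefficients of $\Phi$. Fix a nonzero solution.

Write $\Phi=\sum_bY^b\Phi_b(X,Z)$ and take the least $b$ with $\Phi_b\ne0$. If $\Psi=0$, then $X^p\mid\Phi_b(X,f(X))$, contrary to Lemma~\ref{lem:nonzero}. So $\Psi\ne0$, and clearly $\deg\Psi\le3pB$.

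Let $(x,f(x))\in\Gamma$ lie on one of the lines. Since $x^p=x$, the polynomials~\eqref{eq:der} with $j<A$ vanish at $x$. As $x\ne0,1$ and $A\le p$, it follows that $x$ is a zero of $\Psi$ of multiplicity at least $A$. The number of such $x$ is therefore at most
\[
3pB/A\le 30pR/B\ll(pR)^{2/3}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:ST} and~\ref{lem:Step} cover complementary ranges, and together they give our key estimate.

\begin{lem}\label{lem:cubes}
We have
\[
\sum_{\alpha,\beta\in\F_p}N(\alpha,\beta)^3\ll p^2\log p.
\]
\end{lem}

\begin{proof}
For $t\ge1$ let $R=R(t)$ be the number of pairs with $N(\alpha,\beta)\ge t$. By dyadic summation it is enough to show that
\begin{equation}\label{eq:rich}
R\ll p^2/t^3.
\end{equation}
This is trivial for $t<6$. For $t\ge6$, Lemma~\ref{lem:ST} and~\eqref{eq:N} give $tR\le3(pR)^{2/3}+p+3R$, and so
\begin{equation}\label{eq:richST}
R\ll p^2/t^3+p/t.
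\end{equation}
Hence there is an absolute constant $C\ge1$ such that $R\le p^{1/2}/12$ whenever $t>Cp^{1/2}$.

If $t\le Cp^{1/2}$, then~\eqref{eq:richST} implies~\eqref{eq:rich}. If $t>Cp^{1/2}$, then $R\le t$. Two lines share at most one point, so the $R$ lines together contain at least $tR-R^2/2\ge tR/2$ points of $\Gamma$. Now Lemma~\ref{lem:Step} gives $tR\ll(pR)^{2/3}$, which is~\eqref{eq:rich}.
\end{proof}

\subsection{Multiplicative energy of the shifted subgroup}

Let $M$ be the number of solutions to
\begin{equation}\label{eq:M}
(b-1)(c'-1)=(c-1)(b'-1),\qquad b,c,b',c'\in\cG.
\end{equation}

\begin{lem}\label{lem:M}
We have $M\ll p^2\log p$.
\end{lem}

\begin{proof}
Every factor in~\eqref{eq:M} is zero or a unit. If one factor is zero, then each side has a zero factor, which gives $O(p^2)$ solutions. The other solutions number $\sum_\lambda\rho(\lambda)^2$, where $\lambda$ runs over $\Z_{p^2}^*$ and
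\[
\rho(\lambda)=\#\{(b,c)\in(\cG\setminus\{1\})^2:~c-1=\lambda(b-1)\}.
\]
If $\lambda\equiv1\pmod p$, then any pair counted here has $c\equiv b\pmod p$, so $c=b$ and $\lambda=1$. This case also contributes $O(p^2)$.

For any other $\lambda$ we have $\lambda\in\cG_\alpha$ and $1-\lambda\in\cG_\beta$ for some $\alpha,\beta\in\F_p$. By definition, exactly $N(\alpha,\beta)$ values of $\lambda$ give the same pair $(\alpha,\beta)$. Furthermore, the map
\[
(b,c)\mapsto(\xi,\eta)=\left(\lambda b/c,\ (1-\lambda)/c\right)
\]
is injective and sends pairs counted by $\rho(\lambda)$ to pairs counted by $N(\alpha,\beta)$. Thus $\rho(\lambda)\le N(\alpha,\beta)$, and
\[
M\le\sum_{\alpha,\beta\in\F_p}N(\alpha,\beta)^3+O(p^2).
\]
It remains to apply Lemma~\ref{lem:cubes}.
\end{proof}

\subsection{Concluding the proof}

Let $J$ be the number of solutions in $\cG^6$ to the system
\begin{equation}\label{eq:syst}
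x_1+x_2+x_3=y_1+y_2+y_3,\qquad x_1x_2x_3=y_1y_2y_3.
\end{equation}
Following the idea of~\cite{MRSS}, consider the endomorphism of $\cG^6$ which sends $(a,b,c,a',b',c')$ to
\[
(x_1,x_2,x_3,y_1,y_2,y_3)=(ab',bc',ca',ba',cb',ac').
\]
Its kernel consists of the $p-1$ vectors $(a,a,a,a^{-1},a^{-1},a^{-1})$. So its image has order $(p-1)^5$, and hence is the whole subgroup defined by the second equation of~\eqref{eq:syst}. The first equation becomes
\[
(b-a)(c'-a')=(c-a)(b'-a').
\]
Dividing by $aa'$, we see that it has $(p-1)^2M$ solutions. Therefore, by Lemma~\ref{lem:M},
\[
J=(p-1)M\ll p^3\log p.
\]

By the orthogonality of additive and multiplicative characters,
\begin{equation}\label{eq:all}
\sum_{\chi\bmod p}\ \sum_{a\in\Z_{p^2}}|S(a,\chi)|^6=p^2(p-1)J\ll p^6\log p.
\end{equation}
Keeping only the principal character and recalling~\eqref{eq:Tk}, we obtain $T_3\ll p^4\log p$. Keeping instead only the units $a$, among which every coset of $\cG$ is represented $p-1$ times, we obtain the second upper bound.

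The lower bound for $T_3$ has been noted in~\eqref{eq:T3old}. Finally, for every $a$ we have $\sum_\chi|S(a,\chi)|^2=(p-1)^2$, so $\sum_\chi|S(a,\chi)|^6\ge(p-1)^4$ by the H\"older inequality. This gives the second lower bound.

\section{Proof of Theorem~\ref{thm:T2}}

\subsection{Preliminaries}

We use the eigenvalue method of Shkredov~\cite{Shk1,Shk2}. The exponent $22/9$ also arises from this method for subgroups of prime fields~\cite{Shk2} and for sets of reals with few products~\cite{OSS}.

Write $E=T_2$. We may assume that $p$ is large and $E\ge p^{22/9}$. Let
\[
r(z)=\#\{(x,y)\in\cG^2:~x-y=z\},\qquad z\in\Z_{p^2},
\]
so that $E=\sum_zr(z)^2$. We have $r(0)=p-1$, $r(z)=N(-\gamma,-\gamma)$ for $z\in\cG_\gamma$, and $r(z)=0$ for all other $z$. By Lemma~\ref{lem:cubes},
\begin{equation}\label{eq:E3}
\sum_z r(z)^3\lesssim p^3.
\end{equation}

By the pigeonhole principle, there is $\Delta\ge1$ such that the set
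\[
\cP=\{z\ne0:~\Delta\le r(z)<2\Delta\}
\]
satisfies $E\lesssim\Delta^2\#\cP\le E$. Since $\Delta\#\cP\le p^2$ and, by~\eqref{eq:E3}, $\Delta^3\#\cP\lesssim p^3$, we have
\begin{equation}\label{eq:Delta}
E/p^2\lesssim\Delta\lesssim p^3/E.
\end{equation}
The set $\cP$ is a union of $n\ll E/(p\Delta^2)$ cosets of $\cG$. We put
\[
\Sigma=\sum_{s,t\in\cP}r(s-t)^2.
\]

\begin{lem}\label{lem:eigen}
We have $E^6\lesssim p^9\Delta^4\Sigma$.
\end{lem}

\begin{proof}
Consider the real symmetric matrices
\[
\mathbf A=\left(\mathbf 1_{\cP}(x-y)\right)_{x,y\in\cG}\mand\mathbf B=\left(r(x-y)\right)_{x,y\in\cG}.
\]
The second is the Gram matrix of the indicator functions of the sets $x+\cG$, so it is positive semidefinite. Both $\cP$ and $r$ are invariant under multiplication by $\cG$. Hence the constant vector is an eigenvector of $\mathbf A$ and of $\mathbf B$, with eigenvalues at least $\Delta\#\cP/p$ and $E/p$, respectively. Computing the trace in an orthonormal eigenbasis of $\mathbf A$ containing this vector, we obtain
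\[
\frac{(\Delta\#\cP)^2E}{p^3}\le\operatorname{Tr}(\mathbf A^2\mathbf B)=\sum_{s,t\in\cP}r(s-t)C(s,t),
\]
where $C(s,t)$ is the number of $x\in\cG$ with $x-s,\,x-t\in\cG$. Since
\[
\sum_{s,t\in\Z_{p^2}}C(s,t)^2=\sum_zr(z)^3,
\]
the result follows from the Cauchy inequality,~\eqref{eq:E3} and the bound $E/\Delta\lesssim\Delta\#\cP$.
\end{proof}

\subsection{Concluding the proof}

The terms with $s=t$ contribute at most $p^2E/\Delta^2$ to $\Sigma$. By Theorem~\ref{thm:T3}, the terms with $r(s-t)<\Delta$ contribute at most
\[
\frac1\Delta\sum_{s,t\in\Z_{p^2}}r(s)r(t)r(s-t)=\frac{T_3}\Delta\lesssim\frac{p^4}\Delta.
\]

In each remaining term, $s-t$ belongs to one of the $O(\log p)$ nonempty sets
\[
\cQ=\{z\ne0:~\tau\le r(z)<2\tau\},\qquad\tau=2^j\Delta,\quad j\ge0.
\]
By~\eqref{eq:E3}, such a set is a union of $m\lesssim p^2/\tau^3$ cosets. We divide the equation $s-t=z$ by $z$ and use~\eqref{eq:N}. This shows that the number of its solutions in $\cP\times\cP\times\cQ$ is $p-1$ times the number of solutions to
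\[
\alpha x+\beta(1-x)=f(x)+\gamma,\qquad x\ne0,1,\quad\cG_\alpha,\cG_\beta\subseteq\cP,\quad\cG_\gamma\subseteq\cQ.
\]
These are incidences between the $n^2$ points $(\alpha,\beta)$ and the $(p-2)m$ lines indexed by $(x,\gamma)$. The lines are distinct, because the coefficients of $\alpha$ and $\beta$ add up to $1$. By Lemma~\ref{lem:ST}, the contribution of $\cQ$ to $\Sigma$ is
\[
\ll\tau^2p\left((n^2pm)^{2/3}+pm+n^2m\right)\lesssim p^3n^{4/3}+\frac{p^4}\Delta+\frac{p^3n^2}\Delta.
\]

We substitute these bounds and $n\ll E/(p\Delta^2)$ in Lemma~\ref{lem:eigen}, and then use~\eqref{eq:Delta}. This gives
\begin{align*}
E^6&\lesssim p^{11}E\Delta^2+p^{13}\Delta^3+p^{32/3}E^{4/3}\Delta^{4/3}+p^{10}E^2\Delta^{-1}\\
&\lesssim p^{17}E^{-1}+p^{22}E^{-3}+p^{44/3}+p^{12}E.
\end{align*}
Hence $E\lesssim p^{17/7}+p^{22/9}+p^{12/5}\ll p^{22/9}$.

\section{Proofs of Theorems~\ref{thm:interval} and~\ref{thm:lp}}

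\subsection{Fractions of small height}

The \emph{height} of a positive reduced fraction $a/b$ is $\max\{a,b\}$. Bounds of the following type are due to Bourgain, Konyagin and Shparlinski~\cite{BKS}. The short proof is in the spirit of Cilleruelo~\cite{Cil}.

\begin{lem}\label{lem:prod}
If $\cA$ and $\cB$ are sets of positive fractions of height at most $p^2$, then $\#\cA\,\#\cB\lesssim\#(\cA\cB)$.
\end{lem}

\begin{proof}
Let $D=p^{o(1)}$ be the largest number of divisors of a positive integer up to $p^4$. For positive integers $r,s$, let $A_{r,s}$ count the reduced fractions $a/b\in\cA$ with $r\mid a$, $s\mid b$, and let $B_{r,s}$ count the reduced fractions $c/d\in\cB$ with $s\mid c$, $r\mid d$.

Consider the pairs with $\gcd(a,d)=r$ and $\gcd(b,c)=s$. There are at most $A_{r,s}B_{r,s}$ of them. There are also at most $D^2\#(\cA\cB)$ of them, since $a/r$ and $b/s$ divide the numerator and the denominator of the reduced product. Taking the geometric mean of these bounds and using the Cauchy inequality, we find
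\[
\#\cA\,\#\cB\le D\,\#(\cA\cB)^{1/2}\sum_{r,s}(A_{r,s}B_{r,s})^{1/2}\le D^3\left(\#(\cA\cB)\,\#\cA\,\#\cB\right)^{1/2}.\qedhere
\]
\end{proof}

For real $Y\ge1$, let $F(Y)$ be the number of positive reduced fractions $a/b$ of height at most $Y$ with $p\nmid ab$ and $a/b \bmod p^2\in\cG$. By Lemma~\ref{lem:prod},
\begin{equation}\label{eq:super}
F(Y_1)F(Y_2)\lesssim F(Y_1Y_2),\qquad 1\le Y_1,Y_2\le p^2.
\end{equation}
If two distinct fractions $a/b$ and $a'/b'$ counted by $F(Y)$ have the same residue, then $|ab'-a'b|\ge p^2$. The numbers $a/(a+b)$ and $a'/(a'+b')$ in $(0,1)$ then differ by at least $p^2/(4Y^2)$. Hence
\begin{equation}\label{eq:Ftriv}
F(Y)\le(p-1)(1+4Y^2/p^2)\ll p+Y^2/p.
\end{equation}

For an integer $1\le U<p$, define
\[
V(U)=\#\{(u,v):~1\le u,v\le U,\ u\cG=v\cG\}.
\]

\begin{lem}\label{lem:V}
Fix $\sigma\in[0,1/2)$ and suppose that $Z^{2\sigma}\lesssim F(Z)$ uniformly for $1\le Z\le p$. Then for $U\le p^{1/5}$ we have
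\[
V(U)\lesssim Up^{\lambda},\qquad\text{where}\quad\lambda=\frac{1-2\sigma}{60(1-\sigma)}.
\]
\end{lem}

\begin{proof}
A fraction of height $h$ equals $u/v$ for at most $U/h$ pairs $(u,v)$. After a dyadic partition it is therefore enough to show that
\[
F(Y)/Y\lesssim p^\lambda,\qquad Y=p^y,\quad0\le y\le1/5.
\]
For $y\le\lambda$ this follows from $F(Y)\le Y^2$. Otherwise put $k=\lfloor1/y\rfloor$, so that $5\le k\le1/\lambda$ and $Y^k\le p<Y^{k+1}\le p^2$. By~\eqref{eq:super}, \eqref{eq:Ftriv} and our assumption,
\begin{align*}
F(Y)^{k+1}&\lesssim F(Y^{k+1})\ll Y^{2k+2}/p,\\
F(Y)^k(p/Y^k)^{2\sigma}&\lesssim F(Y)^kF(p/Y^k)\lesssim F(p)\ll p.
\end{align*}
These two inequalities say that
\[
F(Y)/Y\lesssim p^{y-1/(k+1)}\mand F(Y)/Y\lesssim p^{(1-2\sigma)(1/k-y)}.
\]
We average the exponents with the weights $(1-2\sigma)/(2-2\sigma)$ and $1/(2-2\sigma)$. This eliminates $y$ and leaves
\[
\frac{1-2\sigma}{2-2\sigma}\cdot\frac1{k(k+1)}\le\lambda.\qedhere
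\]
\end{proof}

\subsection{Short averages of Heilbronn sums}

For $a\in\Z_{p^2}^*$ and an integer $1\le U<p$, put
\[
W(a,U)=\sum_{u=1}^U|S(au)|.
\]

\begin{lem}\label{lem:W}
We have $W(a,U)^6\ll U^4V(U)p^5\log p$.
\end{lem}

\begin{proof}
Let $w(\alpha)$ be the number of $1\le u\le U$ with $au\in\cG_\alpha$. Then
\[
\sum_{\alpha\in\F_p} w(\alpha)=U\mand\sum_{\alpha\in\F_p} w(\alpha)^2=V(U).
\]
As $S$ is constant on cosets of $\cG$, the H\"older inequality gives
\[
W(a,U)^6=\Biggl(\sum_{\alpha\in\F_p}w(\alpha)|S(1+p\alpha)|\Biggr)^6\le U^4V(U)\sum_{\alpha\in\F_p}|S(1+p\alpha)|^6.
\]
We now apply Theorem~\ref{thm:T3}.
\end{proof}

We also need the Erd\H os--Tur\'an inequality in the form given in~\cite[Chapter~1, Theorem~1]{Mont}. It implies that, for real $z_1,\ldots,z_n$ and any integer $U\ge1$, the number of $z_j$ lying modulo $1$ in a given interval of length $\delta\le1$ is
\[
n\delta+O\Biggl(\frac nU+\left(\frac1U+\delta\right)\sum_{u=1}^U\Biggl|\sum_{j=1}^n\e(uz_j)\Biggr|\Biggr).
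\]
For the points $ax/p^2$ with $x\in\cG$, this reads
\begin{equation}\label{eq:ET}
I(a;K,H)=\frac{(p-1)H}{p^2}+O\left(\frac pU+\left(\frac1U+\frac H{p^2}\right)W(a,U)\right).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:interval}}

We may assume that $\varepsilon\le59/300$. Take
\[
U=\left\lfloor p^{59/300-\varepsilon/2}\right\rfloor,
\]
so that $1/U\ll Hp^{-2-\varepsilon/2}$. The assumption of Lemma~\ref{lem:V} holds trivially for $\sigma=0$, and so $V(U)\lesssim Up^{1/60}$. By Lemma~\ref{lem:W},
\[
W(a,U)\lesssim\left(U^5p^{301/60}\right)^{1/6}\le p^{1-5\varepsilon/12}.
\]
The result now follows from~\eqref{eq:ET}.

\subsection{Proof of Theorem~\ref{thm:lp}}

Fix $\kappa$ with $542/301<\kappa<2$. Suppose that
\[
\ell_p>y=(\log p)^\kappa
\]
for infinitely many $p$, and let $p\to\infty$ through these primes. Then every positive integer without prime factors exceeding $y$ has its residue in $\cG$.

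Let $\psi(Z,y)$ count such integers up to $Z$. Konyagin and Pomerance~\cite{KP} have shown that
\[
\psi(Z,y)\ge Z^{1-\log\log Z/\log y},\qquad Z\ge4,\quad 2\le y\le Z.
\]
Hence, with $\sigma=1-1/\kappa$, we have
\begin{equation}\label{eq:smooth}
Z^\sigma\lesssim\psi(Z,y)\qquad\text{uniformly for }1\le Z\le p^2,
\end{equation}
the range $Z<y$ being trivial.

Applying Lemma~\ref{lem:prod} to these integers and their reciprocals, we see that $Z^{2\sigma}\lesssim F(Z)$ for $1\le Z\le p$. So Lemma~\ref{lem:V} applies with
\[
\lambda=\frac{1-2\sigma}{60(1-\sigma)}=\frac{2-\kappa}{60}.
\]
The condition $\kappa>542/301$ is equivalent to $5(2-\kappa)+\lambda<1$. We can therefore fix $\vartheta$ with
\[
\vartheta>2-\kappa\mand5\vartheta+\lambda<1.
\]
Take $U=\lfloor p^\vartheta\rfloor\le p^{1/5}$ and $H=\lfloor p^{2-\vartheta}\rfloor$. By Lemmas~\ref{lem:V} and~\ref{lem:W},
\[
W(1,U)^6\lesssim p^{5\vartheta+\lambda+5},
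\]
so $W(1,U)\le p$ for large $p$. Now~\eqref{eq:smooth} and~\eqref{eq:ET} give
\[
p^{(2-\vartheta)(1-1/\kappa)}\lesssim\psi(H,y)\le I(1;0,H)\ll p^{1-\vartheta}.
\]
Comparing exponents, we obtain $2-\vartheta\ge\kappa$, which contradicts the choice of $\vartheta$.

\subsection{Proof of Corollary~\ref{cor:sqfree}}

Suppose that $p^2\mid n$ and put $y=(\log n)^{1.801}$. Since $p^{n-1}\not\equiv1\pmod n$, we have $p>y$, so $p$ is large. For every prime $a\le y$, the order of $a$ modulo $p^2$ divides both $n-1$ and $p(p-1)$, and hence divides $p-1$. Thus $\ell_p>y\ge(\log p)^{1.801}$, contrary to Theorem~\ref{thm:lp}.

\section{Comments}

The exponent in Theorem~\ref{thm:lp} equals $9/5+1/1505$. The second term comes only from the factor $p^\lambda$ in Lemma~\ref{lem:V}, and it would disappear if one had $V(U)\lesssim U$ for all $U\le p^{1/5}$. To go below $9/5$ by the same argument with the fourth moment, one would need an exponent below $12/5$ in Theorem~\ref{thm:T2}.

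The factor $\log p$ in Theorem~\ref{thm:T3} arises from summing~\eqref{eq:rich} over dyadic ranges. Removing it would show that a positive proportion of the residues modulo $p^2$ are sums of three $p$-th powers. We leave this as an open question.

\end{document}
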